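\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\dv}{\,\dd{\rm vol}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}'}
\newcommand{\bara}{\overline{\alpha}}
\newcommand{\barb}{\overline{\beta}}
\newcommand{\bart}{\overline{\theta}}

\title[A short proof of the critical wedge product theorem]{A short proof of the wedge product theorem of compensated compactness with critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

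\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bai--Li--Su [arXiv:2307.13175] on wedge products of weakly convergent differential forms on closed Riemannian manifolds, which extends the div-curl lemma of Briane--Casado-D\'{i}az--Murat [\textit{J. Math. Pures Appl.} \textbf{91} (2009), 476--494]. Only one factor is decomposed, by means of the resolvent $(1+\Delta)^{-1}$, and the defect measure is estimated directly. The proof rests on the Sobolev--Rellich embeddings and the $L^r$-estimate for this resolvent. As a consequence, the ``no-loss in norm'' hypothesis is removed from the multilinear version of the theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

The aim of this paper is a short proof of the wedge product theorem with critical exponents, the main result of Bai--Li--Su \cite{bls}. That theorem grew out of the work of Robbin--Rogers--Temple \cite{rrt} and of Briane--Casado-D\'{i}az--Murat \cite{bcm}, which we recall first.

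By the \emph{div-curl lemma} of Murat \cite{mur} and Tartar \cite{tar}, one may pass to the limit in the scalar product of two weakly $L^2$-convergent sequences of vector fields, provided that the divergences of the first and the curls of the second are precompact in $W^{-1,2}_{\rm loc}$. Its uses in nonlinear PDE are described in \cite{evans}. Robbin--Rogers--Temple recast the lemma for differential forms. For two factors, their result is the following.

\begin{lemma}[{\cite[Theorem~1.1]{rrt}}]
Let $1<p<\infty$, and let $\alpha^n\weak\bara$ in $L^p$ and $\beta^n\weak\barb$ in $L^{p'}$ be differential forms on a Euclidean domain. If $\{\dd\alpha^n\}$ is precompact in $W^{-1,p}_{\rm loc}$ and $\{\dd\beta^n\}$ in $W^{-1,p'}_{\rm loc}$, then $\alpha^n\wedge\beta^n\to\bara\wedge\barb$ as distributions.
\end{lemma}

For factors in $L^p$ and $L^q$ with $\frac1p+\frac1q>1$, the pointwise product need not be integrable. Briane--Casado-D\'{i}az--Murat \cite[Theorem~2.3]{bcm} showed that, for vector fields on domains in $\mathbb{R}^N$, a div-curl lemma nevertheless holds up to $\frac1p+\frac1q=1+\frac1N$. At this borderline the limit may acquire derivatives of Dirac masses. The theorem of \cite{bls} carries this over to forms of any degree on closed manifolds. We fix notation before stating it.

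\begin{notation}
$(X,g)$ is a closed smooth Riemannian manifold of dimension $N\geq2$, orientable or not. The spaces $L^r$, $W^{\pm1,r}$ and $\D$ (distributions) consist of differential forms on $X$, whose degree is clear from the context; forms of degree less than $0$ or greater than $N$ are zero. Forms are paired by $\int_X\langle\cdot,\cdot\rangle_g\dv$, and $W^{-1,r}$ is the dual of $W^{1,r'}$, where $r'=\frac{r}{r-1}$. We write $\|\cdot\|_r$ for the $L^r$-norm, $\dd^*$ for the formal adjoint of $\dd$, and $\Delta=\dd\dd^*+\dd^*\dd$. Constants $C$ depend only on $(X,g)$ and the exponents.
\end{notation}

\begin{theorem}[{\cite[Theorem~1.4]{bls}}]\label{thm: wedge}
Suppose that $1<p,q<\infty$ and
\begin{equation}\label{pq}
1\leq\frac1p+\frac1q\leq1+\frac1N.
\end{equation}
Let $\alpha^n,\bara$ be $\ell_1$-forms and $\beta^n,\barb$ be $\ell_2$-forms on $X$ such that
\begin{enumerate}
\item[(a)] $\alpha^n\weak\bara$ in $L^p$ and $\beta^n\weak\barb$ in $L^q$;
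\item[(b)] $|\alpha^n-\bara|^p\dv\weak\mu$ and $|\beta^n-\barb|^q\dv\weak\nu$ weakly-$\star$ as measures;
\item[(c)] $\dd\alpha^n\to\dd\bara$ strongly in $W^{-1,q'}$ and $\dd\beta^n\to\dd\barb$ strongly in $W^{-1,p'}$.
\end{enumerate}
Then there are points $x^k\in X$ and covectors $v^k\in\bigwedge^{\ell_1+\ell_2-1}T^*_{x^k}X$ such that, along a subsequence,
\begin{equation}\label{conclusion}
\alpha^n\wedge\beta^n\longrightarrow\bara\wedge\barb+\sum_{k=1}^\infty\dd\big(v^k\delta_{x^k}\big)\qquad\text{in }\D,
\end{equation}
and
\begin{equation}\label{weights}
|v^k|\leq C\,\mu(\{x^k\})^{1/p}\,\nu(\{x^k\})^{1/q}.
\end{equation}
When $\frac1p+\frac1q<1+\frac1N$, every $v^k$ vanishes.
\end{theorem}

\begin{remark}
The products in \eqref{conclusion} are distributions. We define them by formula \eqref{product} below, and check in Lemma~\ref{lem: same} that they are the products of \cite{bls}.
\end{remark}

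The proof in \cite{bls} follows the strategy of \cite{bcm}. Both sequences are Hodge-decomposed, and the resulting four-term product is shown to be independent of the decompositions. Gaffney's inequality and the second concentration-compactness lemma of P.-L. Lions \cite[Lemma~I.1]{lions1} then describe how the potentials of $\alpha^n$ concentrate. Finally, a H\"older inequality for defect measures \cite[Lemma~2.11]{bcm} transfers this description to the product.

None of these results is used here. We leave $\beta^n$ as it is, and split $\alpha^n$ by an explicit formula in $(1+\Delta)^{-1}$, so that no harmonic forms or choices of potential arise. A single integration by parts both defines the product and exhibits the defect as $\dd\omega$ for a measure $\omega$. A single commutator identity then gives
\[
|\omega|(E)\leq C\,\mu(E)^{1/p}\,\nu(E)^{1/q}\qquad\text{for all Borel sets }E\subset X.
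\]
In the critical case the exponents on the right add up to more than $1$, and this forces $\omega$ to be atomic.

Several of the ideas have earlier sources. Splitting a form with an inverse Laplacian is the method of \cite{rrt}, and integrating by parts against a potential is the classical argument for the div-curl lemma. Deducing atomicity from a cut-off inequality with mismatched exponents is due to Lions \cite{lions1}. Compact commutators serve the same purpose for nonlocal operators in \cite{lions2, pp}. The closest precedent for \S\ref{subsec: critical} is Wang--Zhang \cite[Lemma~4.2]{wz}. They apply a cut-off inequality, and the covering argument of our Step~3, directly to the limit of the helicity densities $\gamma_k\wedge\dd\gamma_k$ of $\frac{N-1}{2}$-forms. Our contribution is to reduce the whole of Theorem~\ref{thm: wedge} to one estimate of this kind.

Theorem~\ref{thm: wedge} is proved in \S\ref{sec: proof}. In \S\ref{sec: consequences}, which is not needed for that proof, we show that the ``no-loss in norm'' hypothesis of the multilinear theorem \cite[Theorem~3.1]{bls} is superfluous. This answers a question raised in \cite[\S3.1]{bls}. The separate theorem of \cite{bls} on the endpoints $p=1$ and $q=1$ is not considered.

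\section{Proof of the wedge product Theorem~\ref{thm: wedge}}\label{sec: proof}

We use two textbook facts, valid for $1<r,s<\infty$.
\begin{enumerate}
\item[(S)] \emph{Sobolev--Rellich embeddings} \cite[Chapter~2]{aubin}. The inclusion $W^{1,r}\subset L^s$ and, by duality, the inclusion $L^r\subset W^{-1,s}$ are continuous if $\frac1r-\frac1s\leq\frac1N$. They are compact if the inequality is strict.
\item[(E)] \emph{Elliptic estimate} \cite[Chapters~III and~XI]{taylor}. The positive elliptic operator $1+\Delta$ is bijective on $\D$, and its inverse $R$ is bounded from $W^{-1,r}$ to $W^{1,r}$.
\end{enumerate}
Since $\dd$ and $\dd^*$ commute with $\Delta$, they commute with $R$. Condition \eqref{pq} says that $0\leq\frac1p-\frac1{q'}\leq\frac1N$, so
\[
W^{1,p}\subset L^{q'}\subset L^p\subset W^{-1,q'}
\]
continuously, and the same holds with $p$ and $q$ exchanged.

\subsection{Resolvent decomposition of differential forms}

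Put
\[
K:=R\,\dd^*,\qquad S:=\dd^*R\,\dd+R.
\]

\begin{proposition}\label{prop: decomposition}
Assume \eqref{pq}. If $\alpha\in L^p$ and $\dd\alpha\in W^{-1,q'}$, then $\alpha=\dd K\alpha+S\alpha$, with
\[
\|K\alpha\|_{W^{1,p}}\leq C\|\alpha\|_p,\qquad
\|S\alpha\|_{q'}\leq C\big(\|\alpha\|_p+\|\dd\alpha\|_{W^{-1,q'}}\big).
\]
If $\alpha^n\weak\bara$ in $L^p$ and $\dd\alpha^n\to\dd\bara$ in $W^{-1,q'}$, then $K\alpha^n\weak K\bara$ weakly in $W^{1,p}$ and $S\alpha^n\to S\bara$ strongly in $L^{q'}$.
\end{proposition}

\begin{proof}
The identity is $\alpha=(\dd\dd^*+\dd^*\dd+1)R\alpha$. By (E), the maps $K:L^p\to W^{1,p}$ and $\dd^*R:W^{-1,q'}\to L^{q'}$ are bounded. So is $R:L^p\subset W^{-1,q'}\to W^{1,q'}$, whence $R:L^p\to L^{q'}$ is compact by (S). All the assertions follow.
\end{proof}

\subsection{Definition of the product}\label{subsec: product}

Let $\alpha\in L^p$ be an $\ell_1$-form with $\dd\alpha\in W^{-1,q'}$, and let $\beta\in L^q$ with $\dd\beta\in W^{-1,p'}$. Define
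\begin{equation}\label{product}
\alpha\wedge\beta:=\dd(K\alpha\wedge\beta)+(-1)^{\ell_1}K\alpha\wedge\dd\beta+S\alpha\wedge\beta\ \in\D.
\end{equation}
Here $K\alpha\wedge\beta$ and $S\alpha\wedge\beta$ are pointwise products of $L^{q'}$ with $L^q$. The middle term is a product of $W^{1,p}$ with its dual $W^{-1,p'}$: its value on a smooth test form $\Xi$ is defined by $\langle K\alpha\wedge\dd\beta,\Xi\rangle:=\langle\dd\beta,\iota_{K\alpha}\Xi\rangle$, where $\iota_\gamma$ is the pointwise adjoint of $\gamma\wedge\cdot\,$. For smooth $\alpha$ and $\beta$, formula \eqref{product} gives the usual product, by the Leibniz rule and Proposition~\ref{prop: decomposition}.

The next lemma serves only to identify \eqref{product} with the definition in \cite[\S2.2]{bls}, which is the right-hand side of \eqref{theirs}.

\begin{lemma}\label{lem: same}
If $\alpha=\dd\gamma+\xi$ and $\beta=\dd\zeta+\eta$ with $(\gamma,\xi,\zeta,\eta)\in W^{1,p}\times L^{q'}\times W^{1,q}\times L^{p'}$, then
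\begin{equation}\label{theirs}
\alpha\wedge\beta=\dd(\gamma\wedge\dd\zeta)+\xi\wedge\dd\zeta+\dd\gamma\wedge\eta+\xi\wedge\eta.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dd\alpha=\dd\xi$ and $\dd\beta=\dd\eta$. By Proposition~\ref{prop: decomposition} and H\"older's inequality, both sides are therefore continuous $\D$-valued functions of $(\gamma,\xi,\zeta,\eta)$. They agree on smooth quadruples, which are dense.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm: wedge}, and set
\[
a_n:=\alpha^n-\bara,\qquad b_n:=\beta^n-\barb,\qquad u_n:=Ka_n.
\]
Then $u_n\weak0$ in $W^{1,p}$, hence in $L^{q'}$, and $b_n\weak0$ in $L^q$. Consider \eqref{product} for $\alpha^n\wedge\beta^n$. By (a), (c) and Proposition~\ref{prop: decomposition}, each of the last two terms pairs a weakly convergent sequence with a strongly convergent one in the dual space, so it converges in $\D$ to the corresponding term of $\bara\wedge\barb$. For the first term,
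\[
K\alpha^n\wedge\beta^n-K\bara\wedge\barb=u_n\wedge b_n+u_n\wedge\barb+K\bara\wedge b_n,
\]
and the last two summands tend to zero in $\D$. Thus
\begin{equation}\label{reduction}
\alpha^n\wedge\beta^n-\bara\wedge\barb-\dd(u_n\wedge b_n)\longrightarrow0\qquad\text{in }\D.
\end{equation}

\subsection{The subcritical case: $\frac1p+\frac1q<1+\frac1N$}

By (S), $u_n\to0$ strongly in $L^{q'}$. So $u_n\wedge b_n\to0$ in $L^1$, and \eqref{reduction} gives \eqref{conclusion} with all $v^k=0$.

\subsection{The critical case: $\frac1p+\frac1q=1+\frac1N$}\label{subsec: critical}

The sequence $u_n\wedge b_n$ is bounded in $L^1$. Pass to a subsequence along which it converges weakly-$\star$ to a finite form-valued measure $\omega$. By \eqref{reduction}, it suffices to show that $\omega=\sum_kv^k\delta_{x^k}$ with the bound \eqref{weights}.

\smallskip
\noindent{\bf Step 1.} Fix a smooth function $\chi:X\to[0,1]$. Since $(1+\Delta)u_n=\dd^*a_n$, we have
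\[
(1+\Delta)(\chi u_n)=\dd^*(\chi a_n)+e_n,\qquad e_n:=[\Delta,\chi]u_n-[\dd^*,\chi]a_n.
\]
The two commutators are differential operators of orders at most $1$ and $0$, respectively. Hence $e_n\weak0$ in $L^p$, and $e_n\to0$ strongly in $W^{-1,p}$ by (S). Applying $R$, and using (E) and $W^{1,p}\subset L^{q'}$, we obtain
\begin{equation}\label{cutoff}
\|\chi u_n\|_{q'}\leq C\|\chi a_n\|_p+o(1)\qquad\text{as }n\to\infty,
\end{equation}
with $C$ independent of $\chi$.

\smallskip
\noindent{\bf Step 2.} By lower semicontinuity of the total variation, H\"older's inequality, \eqref{cutoff} and (b),
\[
\int_X\chi^2\,\dd|\omega|\leq\liminf_{n\to\infty}\|\chi u_n\wedge\chi b_n\|_1
\leq C\Big(\int_X\chi^p\,\dd\mu\Big)^{1/p}\Big(\int_X\chi^q\,\dd\nu\Big)^{1/q}.
\]
Finite Borel measures on $X$ are regular, so the indicator function of any Borel set $E$ is the $(|\omega|+\mu+\nu)$-a.e.\ limit of a sequence of such functions $\chi$. By dominated convergence,
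\begin{equation}\label{key}
|\omega|(E)\leq C\,\mu(E)^{1/p}\,\nu(E)^{1/q}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} Let $m:=\mu+\nu$, let $A:=\{x\in X:m(\{x\})>0\}$, which is at most countable, and let $\e>0$. Every point of $X\setminus A$ lies in an open ball of $m$-measure less than $\e$, and countably many of these balls cover $X\setminus A$. So $X\setminus A$ is a countable disjoint union of Borel sets $E_j$ with $m(E_j)<\e$. By \eqref{key},
\[
|\omega|(X\setminus A)\leq C\sum_jm(E_j)^{1+1/N}\leq C\,\e^{1/N}\,m(X).
\]
As $\e$ is arbitrary, $\omega$ is concentrated on $A$. Enumerate $A$ as $\{x^k\}$ and put $v^k:=\omega(\{x^k\})$, adding zero terms if $A$ is finite. Then $\omega=\sum_kv^k\delta_{x^k}$ with $\sum_k|v^k|=|\omega|(X)<\infty$, and \eqref{weights} is \eqref{key} for $E=\{x^k\}$. This proves Theorem~\ref{thm: wedge}.\qed

\section{A consequence: the multilinear wedge product theorem}\label{sec: consequences}

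The following is \cite[Theorem~3.1]{bls} with its fourth hypothesis, ``no-loss in norm'', deleted.

\begin{theorem}\label{thm: multi}
Let $L\geq2$ and $1<p_1,\ldots,p_L<\infty$ satisfy
\[
\kappa:=\sum_{i=1}^L\frac1{p_i}-1\in\Big[0,\frac1N\Big],\qquad
\frac1{q_i}:=\sum_{j\neq i}\frac1{p_j}<1\quad\text{for every }i.
\]
For every $i$, suppose that $\alpha_i^n\weak\bara_i$ in $L^{p_i}$, that $|\alpha_i^n-\bara_i|^{p_i}\dv\weak\mu_i$ weakly-$\star$, and that $\dd\alpha_i^n\to\dd\bara_i$ strongly in $W^{-1,q_i'}$. Then, along a subsequence,
\[
\alpha_1^n\wedge\cdots\wedge\alpha_L^n\longrightarrow\bara_1\wedge\cdots\wedge\bara_L+\sum_{k=1}^\infty\dd\big(v^k\delta_{x^k}\big)\qquad\text{in }\D
\]
for some points $x^k$ and covectors $v^k$ with $|v^k|\leq C\prod_{i=1}^L\mu_i(\{x^k\})^{1/p_i}$.
\end{theorem}

As in \cite{bls}, the first $L-1$ factors are multiplied pointwise, and the last product is the distributional one of \S\ref{subsec: product}.

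For $\kappa<\frac1r<1$, define $\hat r\in[r,\infty)$ by $\frac1{\hat r}=\frac1r-\kappa$. Write $\theta^n\xrightarrow{\,r\,}\theta$ if $\theta^n\weak\theta$ weakly in $L^r$ and $\dd\theta^n\to\dd\theta$ strongly in $W^{-1,\hat r}$. Strong convergence in $L^{\hat r}$ implies this convergence. The point is that it is preserved by pointwise products.

\begin{lemma}\label{lem: stable}
If $\theta_i^n\xrightarrow{\,r_i\,}\theta_i$ for $i=1,2$ and $\frac1r:=\frac1{r_1}+\frac1{r_2}<1$, then $\theta_1^n\wedge\theta_2^n\xrightarrow{\,r\,}\theta_1\wedge\theta_2$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop: decomposition} with $(p,q')=(r_i,\hat r_i)$ gives $\theta_i^n=\dd\gamma_i^n+\xi_i^n$ and $\theta_i=\dd\gamma_i+\xi_i$, where $\gamma_i^n\weak\gamma_i$ in $W^{1,r_i}$ and $\xi_i^n\to\xi_i$ in $L^{\hat r_i}\subset L^{r_i}$. Note that
\[
\frac1{\hat r}=\frac1{\hat r_1}+\frac1{r_2}=\frac1{r_1}+\frac1{\hat r_2}.
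\]
We check that each of the four terms of the expanded product converges in the required sense to its counterpart.

The term $\xi_1^n\wedge\xi_2^n$ converges strongly in $L^{\hat r}$. The term $\dd\gamma_1^n\wedge\dd\gamma_2^n=\dd(\gamma_1^n\wedge\dd\gamma_2^n)$ is closed and bounded in $L^r$, and it converges in $\D$ because $\gamma_1^n\to\gamma_1$ strongly in $L^{r_1}$.

The two mixed terms are symmetric, so consider the first. With $c_n:=\dd\gamma_2^n-\dd\gamma_2$,
\[
\xi_1^n\wedge\dd\gamma_2^n-\xi_1\wedge\dd\gamma_2=(\xi_1^n-\xi_1)\wedge\dd\gamma_2^n+\xi_1\wedge c_n.
\]
In $L^{\hat r}$, the first summand tends to zero strongly and the second weakly. It remains to show that $\dd(\xi_1\wedge c_n)\to0$ in $W^{-1,\hat r}$. The maps $\xi\mapsto\dd(\xi\wedge c_n)$ are uniformly bounded from $L^{\hat r_1}$ to $W^{-1,\hat r}$, so it is enough to treat smooth $\xi$. In that case $\dd(\xi\wedge c_n)=\dd\xi\wedge c_n\weak0$ in $L^{r_2}$, and this space embeds compactly in $W^{-1,\hat r}$ because $\hat r<r_2$.
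\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: multi}]
We have $\hat p_i=q_i'$ and $\hat q_L=p_L'$. In particular, $\alpha_i^n\xrightarrow{\,p_i\,}\bara_i$ for every $i$. Repeated use of Lemma~\ref{lem: stable} gives
\[
\theta^n:=\alpha_1^n\wedge\cdots\wedge\alpha_{L-1}^n\xrightarrow{\,q_L\,}\bart:=\bara_1\wedge\cdots\wedge\bara_{L-1}.
\]
Along a subsequence, $|\theta^n-\bart|^{q_L}\dv$ converges weakly-$\star$ to some measure $\mu$. Theorem~\ref{thm: wedge} now applies to $\theta^n$ and $\alpha_L^n$ with $(p,q)=(q_L,p_L)$. It gives the asserted convergence, with
\[
|v^k|\leq C\mu(\{x^k\})^{1/q_L}\mu_L(\{x^k\})^{1/p_L}.
\]
For smooth $\chi:X\to[0,1]$, H\"older's inequality yields
\[
\big\|\chi^{L-1}(\theta^n-\bart)\big\|_{q_L}\leq C\prod_{i<L}\Big(\|\chi(\alpha_i^n-\bara_i)\|_{p_i}+\|\chi\bara_i\|_{p_i}\Big).
\]
Let $n\to\infty$, and then let $\chi$ decrease to the indicator function of $\{x^k\}$. This gives $\mu(\{x^k\})^{1/q_L}\leq C\prod_{i<L}\mu_i(\{x^k\})^{1/p_i}$, and the bound on $v^k$ follows.
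\end{proof}

\end{document}
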